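\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\def\C{{\mathbf{C}}}
\def\R{{\mathbf{R}}}
\def\bC{{\overline{\mathbf{C}}}}
\def\Ree{{\mathrm{Re}\,}}
\def\Imm{{\mathrm{Im}\,}}
\def\Sch{{\mathcal{S}}}
\def\U{{\mathcal{U}}}
\title{Complex zeros of eigenfunctions for arbitrary
polynomial potentials and arbitrary energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every complex polynomial $Q$ of degree $d$, we show that the zeros of
every solution of $y''=Qy$ form at most $2d+1$ chains which follow
trajectories of $Q\,dz^2$ with step $\pi$. The error bound is explicit and
depends neither on $Q$ nor on $d$. We also find all semiclassical limit
distributions of zeros of eigenfunctions. They are exactly the Riesz
measures of the subharmonic solutions of the eikonal equation which satisfy
the boundary conditions.
\end{abstract}

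\noindent
{\bf 1. Introduction}
\vspace{.1in}

Consider the differential equation
\begin{equation}\label{1}
y''=Q(z)y,
\end{equation}
where $Q(z)=az^d+\ldots$ is a complex polynomial of degree $d\geq1$.
By a solution we always mean a non-trivial one. The rays $az^{d+2}<0$ divide
the plane into $d+2$ sectors $S_j$. In each sector one solution, unique up to
a constant factor, tends to zero; it is called {\em subdominant} there
\cite{Sibuya}. An eigenfunction of $-d^2/dz^2+V$ with eigenvalue $\lambda$ is
a solution of (\ref{1}), with $Q=V-\lambda$, which is subdominant in two
prescribed non-adjacent sectors. This includes the self-adjoint problems on
the real line and the $PT$-symmetric problems.

Apart from zero-free regions \cite{Hille} and some symmetric examples
\cite{EGS2}, the known results on the location of complex zeros are
asymptotic. For a fixed $Q$, the large zeros are described by Hille's theory
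\cite{GHZ,Hille}. For a fixed $V$ and $\lambda\to\infty$, Eremenko, Gabrielov
and Shapiro \cite{EGS} proved that the rescaled zeros have a limit
distribution, carried by certain Stokes lines of $\pm(iz)^d-1$; see also
Giller \cite{Giller}. Hezari \cite{Hezari} treated $Q=k^2q$, $k\to\infty$,
where $q$ is real with simple zeros. He showed that every limit distribution
is carried by finitely many trajectories, and asked which distributions occur.
He left this question open already for quartic double wells.

In this paper we first show that the semiclassical picture of the zeros
needs no large parameter: it holds for every potential, energy and boundary
condition, with absolute constants. Then we determine which limit
distributions occur.

For real zeros, our first result has the following consequence. If $V$ is
any real polynomial of even degree $d$ with positive leading coefficient, and
$\lambda_0<\lambda_1<\ldots$ are the eigenvalues on the real line, then
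\begin{equation}\label{BS}
\left|\,n-\frac1\pi\int_\R\sqrt{(\lambda_n-V(x))_+}\,dx\right|\leq10d
\quad\mbox{for all}\quad n\geq0 .
\end{equation}

To describe complex zeros we use the standard language of quadratic
differentials \cite{EGS,Strebel}. We write $Z$ for the set of zeros of $Q$,
the {\em turning points}, and $\rho$ for the distance in the metric
$|Q|^{1/2}|dz|$. A {\em trajectory} is a maximal curve along which
$Q\,dz^2<0$, and a {\em Stokes line} is a trajectory with an end in $Z$.
The Stokes lines cut the plane into finitely many {\em Stokes regions}.
A branch of $\int\sqrt Q\,dz$ maps each of them onto a vertical strip or
half-plane, and there is one half-plane for each sector $S_j$.

By a {\em chain} we mean a finite or infinite sequence $z_0,z_1,\ldots$.
The {\em depth} of $z_j$ is $j$ if the chain is infinite, and
$\min\{j,N-j\}$ if its last term is $z_N$.
\vspace{.1in}

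\noindent
{\bf Theorem 1.} {\em Let $Q$ be a polynomial of degree $d\geq1$, and $y$ a
solution of $(\ref{1})$. The zeros of $y$ can be partitioned into at most
$2d+1$ chains, at most $d-1$ of them finite, with the following property.
For each chain $(z_j)$ with at least three terms there is an arc $\gamma$ of
a trajectory, parametrized by its $\rho$-length, such that
\begin{equation}\label{chain}
\rho\bigl(z_j,\gamma(\pi j)\bigr)\leq\frac{2}{\pi m}
\quad\mbox{and}\quad \rho(z_j,Z)\geq\pi m-3
\end{equation}
whenever $z_j$ has depth $m\geq1$.}
\vspace{.1in}

The chains have at most $3d$ ends. So, for every $m$, all zeros but at most
$3dm$ lie within $2/(\pi m)$ of equally spaced points on $2d+1$ arcs of
trajectories. The turning points may be multiple, or cluster at any number
of scales. The number $2d+1$ and the order $1/m$ are best possible, see the
Remark at the end of the paper.
\vspace{.1in}

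\noindent
{\bf Corollary 1.} {\em If $Q$ and $y$ are real, then the number $n(I)$ of
zeros of $y$ on any bounded interval $I\subset\R$ satisfies
$$\left|\,n(I)-\frac1\pi\int_I\sqrt{(-Q(x))_+}\,dx\right|\leq10d.$$}

This gives (\ref{BS}), because the $n$-th eigenfunction has $n$ real zeros.

The proof of Theorem 1 does not use the WKB method. If $y_1$ is a second
solution, then $f=y_1/y$ has no critical points, its poles are the zeros of
$y$, and its Schwarzian derivative is $\Sch f=-2Q$. The topology of such
functions was applied to eigenvalue problems in \cite{EG,EGS2}. We use
instead Thurston's decomposition by maximal round discs \cite{Baba,KP}, which
provides coordinates in which the zeros are {\em exactly} equally spaced.
For polynomials this decomposition was determined by Gupta and Mj
\cite[Theorem 1.2]{GM}.\footnote{They assume $d\geq2$. For $d=1$ there is only
one $f$, up to an affine change of $z$ and a M\"obius transformation. By
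\cite{Nev} it is obtained by attaching three infinite lunes to an ideal
triangle.}
\vspace{.1in}

\noindent
{\bf Theorem A.} {\em Let $\Sch f$ be a polynomial of degree $d\geq1$. Then
the plane is a disjoint union of $p\leq d$ closed sets, called polygons, and
$d+1+p$ regions, called lunes, with the following properties.

{\rm(i)} Each polygon $P$ lies in a region $D_P$ which $f$ maps conformally
onto a round disc in $\bC$, and $P$ is an ideal polygon in the hyperbolic
metric of $D_P$. The sides of $P$ tend to $\infty$ in both directions.

{\rm(ii)} Each lune has the form $\psi(T)$, where $T$ is a horizontal strip or
half-plane, $\psi$ is univalent, and
\begin{equation}\label{lune}
f(\psi(\zeta))=M(e^{2\zeta})
\end{equation}
with a M\"obius transformation $M$. Exactly $d+2$ of the sets $T$ are
half-planes. The sides of the polygons are the images of the boundary lines
of the sets~$T$.}
\vspace{.1in}

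The same method applies to a rational $Q$. Let $\Sigma$ be a finite set
containing $\infty$ and the poles of $Q$. For $a\in\Sigma$, let $n_a$ be the
larger of $2$ and the order of the pole of $Q\,dz^2$ at $a$. We put
$d=\sum n_a-4$; for a polynomial and $\Sigma=\{\infty\}$ this is the degree.
\vspace{.1in}

\noindent
{\bf Theorem 1$'$.} {\em Suppose that $\sum\max\{1,n_a-2\}\geq3$, and let $y$
be a solution of $(\ref{1})$ such that $y'/y$ is single-valued. Then the zeros
of $y$ in $\bC\setminus\Sigma$, with at most $d$ exceptions, form at most
$2d+1$ chains which satisfy $(\ref{chain})$.}
\vspace{.1in}

After reduction of their equations to the form (\ref{1}), this covers Bessel
functions, and Laguerre, Jacobi and Heine--Stieltjes polynomials, with
arbitrary complex parameters. For Heine--Stieltjes polynomials of large
degree, strings of zeros along trajectories, outside neighborhoods of the
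critical points, were obtained with the WKB method by
Mart\'{\i}nez-Finkelshtein and Rakhmanov \cite{MR}.

Now we ask which trajectories can carry the zeros. Let $Q$ be a polynomial
again, and let $\U(Q)$ be the set of subharmonic functions $u$ in $\C$ such
that
\begin{equation}\label{eik}
\left(2\,\frac{\partial u}{\partial z}\right)^2=Q
\quad\mbox{almost everywhere},\qquad u(0)=0.
\end{equation}
These functions are easy to list, see Lemma 2 below. In each Stokes region,
$u$ is a convex function of $\Ree\int\sqrt Q\,dz$ with slopes $\pm1$. The only
restriction on the slopes is that $u$ cannot decrease on both sides as we move
away from a Stokes line. Let $E(u)$ be the union of the finitely many
trajectories from which $u$ increases on both sides. The Riesz measure of
$u$ is
$$\mu_u=\frac1{2\pi}\Delta u=\frac1\pi|Q(z)|^{1/2}|dz|
\quad\mbox{on}\quad E(u).$$
We call $u$ {\em subdominant} in $S_j$ if $u\to-\infty$ along the bisector of
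$S_j$. In the next theorem all polynomials have the same leading term as $Q$,
and solutions are normalized by $|y(0)|+|y'(0)|=1$.
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em Let $Q$ be any polynomial of degree $d\geq1$.

{\rm(a)} Let $y_n''=k_n^2Q_ny_n$, where $k_n\to+\infty$ and $Q_n\to Q$. Then
a subsequence of $k_n^{-1}\log|y_n|$ converges in $L^1_{\rm loc}$ to some
$u\in\U(Q)$. If all $y_n$ are subdominant in $S_j$, then so is $u$.

{\rm(b)} Conversely, let $u\in\U(Q)$. For all large $k$ there are polynomials
$Q_k$ and solutions of $y_k''=k^2Q_ky_k$, subdominant in exactly the same
sectors as $u$, such that
$$Q_k\to Q\quad\mbox{and}\quad k^{-1}\log|y_k|\to u
\quad\mbox{in}\quad L^1_{\rm loc},\quad k\to\infty.$$
If $Q$ is real and $u(\overline z)=u(z)$, then $Q_k$ and $y_k$ can be chosen
real.}
\vspace{.1in}

Taking Laplacians, we see that the limits of the counting measures of zeros
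of eigenfunctions, divided by $k$, are precisely the measures $\mu_u$ with $u$
subdominant in the two prescribed sectors. The last statement of the theorem
gives the same classification, with symmetric $u$, within the self-adjoint
problems and, after a rotation, within the $PT$-symmetric ones. Part (a) is a
simple extension of the arguments in \cite{EGS,Hezari}; the substance of the
theorem is (b). The Stokes complex found in \cite{EGS} admits only one $u$
satisfying the boundary conditions, which is why the limit there is unique.

Finally we return to Hezari's problem, in which the potential is fixed:
\begin{equation}\label{Hez}
y''=k^2q(x)y,\qquad y\in L^2(\R).
\end{equation}
Here $q$ belongs to the set $\mathcal P$ of real monic polynomials of a given
even degree which take negative values on $\R$. Let $k_n\to+\infty$ be the
positive eigenvalues, and $y_n$ the normalized eigenfunctions.
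\vspace{.1in}

\noindent
{\bf Corollary 2.} {\em For all $q\in\mathcal P$ outside a set of the first
category, the limit points of the sequence $k_n^{-1}\log|y_n|$ are exactly the
functions $u\in\U(q)$ with $u(\overline z)=u(z)$ and $u(\pm\infty)=-\infty$.}
\vspace{.1in}

For example, let $q$ be a quartic with real zeros $a_0<a_1<a_2<a_3$. The
functions $u$ in Corollary 2 correspond to the points $x\in[a_1,a_2]$. The set
$E(u)$ consists of the wells $(a_0,a_1)$, $(a_2,a_3)$ and the trajectory
through $x$, which for $x=a_1$ or $a_2$ becomes a pair of Stokes lines.
When the ratio of the actions of the wells is irrational, Hezari found the
two extreme limits, and asked whether exceptional subsequences can give
others. We see that for a generic $q$ all the intermediate ones occur.
Some $q$ do have to be excluded: for a symmetric quartic double well the limit
is unique \cite{Hezari}.
\vspace{.2in}

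\noindent
{\bf 2. Proofs}
\vspace{.1in}

We start with the estimate in one lune. Here $f=y_1/y$, and $Q$ only has to
be holomorphic in $\psi(T)$.
\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em Let $\psi$ be a holomorphic univalent function in a
horizontal strip or half-plane $T$, and suppose that $(\ref{lune})$ holds.
Then the zeros of $y$ in $\psi(T)$, if any, are the points $\psi(c+\pi ij)$,
with a constant $c$ and integer $j$. Every chain of consecutive such points
satisfies $(\ref{chain})$.}
\vspace{.1in}

{\em Proof.} The first statement follows from (\ref{lune}). If $T$ is a
half-plane, we may assume that it is an upper one. As $\Sch f=-2Q$ and
$\Sch(e^{2\zeta})=-2$, the chain rule gives
$$Q(\psi)\,\psi'^2=1+{\textstyle\frac12}\Sch\psi.$$
Let $t=t(\zeta)$ be the distance from $\zeta$ to $\partial T$. Since $\psi$ is
univalent in the disc of radius $t$ about $\zeta$, the Kraus--Nehari
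inequality \cite{Nehari} gives $|\Sch\psi|\leq6/t^2$. So in
$T'=\{t>\sqrt3\}$ there is a function $\xi$ with $\xi'^2=Q(\psi)\psi'^2$ and
$\Ree\xi'>0$. It satisfies
\begin{equation}\label{xi}
|\xi'|\geq\sqrt{1-3/t^2},\qquad\mbox{and}\qquad
|\xi'-1|\leq1-\sqrt{1-3/t^2}\leq\frac2{t^2}\quad\mbox{for}\quad t\geq2.
\end{equation}
As $T'$ is convex, $\xi$ is univalent, and $\psi\circ\xi^{-1}$ pulls $Q\,dz^2$
back to $d\xi^2$.

Let $\ell$ be the intersection of $T$ with the line $\Ree\zeta=\Ree c$. We
choose the constant of integration so that $\xi-\zeta$ vanishes at the
midpoint of $\ell$, or at its infinite end if $T$ is a half-plane. Let
$\zeta_0\in\ell$ be a point with $t_0=t(\zeta_0)\geq\pi$. Integrating
(\ref{xi}) along $\ell$ we obtain $|\xi(\zeta_0)-\zeta_0|\leq2/t_0$.
Integrating along radii we obtain
$$|\xi(\zeta)-\xi(\zeta_0)-(\zeta-\zeta_0)|\leq\frac2{t_0-1}-\frac2{t_0}
<1-\frac2{t_0},\qquad|\zeta-\zeta_0|=1.$$
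By Rouch\'e's theorem, $\xi(T')$ contains the closed disc of radius $2/t_0$
about $\xi(\zeta_0)$, and this disc contains $\zeta_0$. Therefore
$$\gamma(s)=\psi\bigl(\xi^{-1}(c+is)\bigr)$$
is defined on the interval where $t(c+is)\geq\pi$. It is an arc of a
trajectory parametrized by length, and
$\rho(\psi(c+is),\gamma(s))\leq2/t(c+is)$. For a term of depth $m$ we have
$t\geq\pi m$, which proves the first inequality in (\ref{chain}).

A path from this term to a turning point has to leave $\psi(T')$. By
(\ref{xi}) its length is at least
$$\int_{\sqrt3}^{\pi m}\sqrt{1-3/t^2}\,dt\geq\pi m-\frac{\pi\sqrt3}2>\pi m-3.$$
This proves the lemma.
\vspace{.1in}

{\em Proof of Theorem 1.} We apply Theorem A to $f$. By Lemma 1, the zeros in
each lune form a chain. A polygon $P$ contains at most one zero, because $f$
is univalent in $D_P$. We add this zero to the chain of one of the adjacent
lunes.

To see that (\ref{chain}) is preserved, let the boundary line $\Imm\zeta=b$ of
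$T$ correspond to a side of $P$. The function $M^{-1}\circ f$ maps $D_P$ onto
a round disc in which the ray $\arg w=2b$ is a geodesic, that is onto the
half-plane $|\arg w-2b|<\pi/2$. So $\psi$ continues across our line to a strip
of width $\pi/4$, and maps this strip onto the half of $D_P$ which contains
$P$. The side separates the plane, and it separates this half from the lune.
Hence $\psi$ remains univalent when we make such a continuation across each
boundary line of $T$. Each added strip contains at most one of the points
$c+\pi ij$, so the zeros assigned to the lune are consecutive, and Lemma~1
applies to the enlarged $T$.

There are at most $2d+1$ lunes. Finite chains come only from those for which
$T$ is a strip, and their number is $p-1\leq d-1$. This completes the proof.
\vspace{.1in}

{\em Proof of Corollary 1.} The metric $\rho$ is complete and non-positively
curved, so geodesics with given ends are unique and balls are convex.
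By uniqueness and symmetry, the real line is a geodesic. Let $s$ be the length
parameter on it, and $r(x)=\rho(x,Z)$. Then $\{x\in\R:r(x)\leq R\}$ is a union
of at most $d$ intervals, of total length at most $2dR$.

The set $\{r\leq3\}$ has length at most $6d$. By (\ref{chain}) it contains only
zeros of depth $0$ or $1$, so at most $6d$ zeros. Thus it contributes at most
$6d$ to the difference which we estimate.

The rest of $I$ consists of at most $d+1$ intervals. If $Q>0$ on such an
interval, it contains at most one zero. If $Q<0$, write $x=\chi(s)$ and
$w=\chi'^{-1/2}\,y\circ\chi$. Then $w''+(1+g)w=0$ with $g=\Sch\chi/2$. By the
uniqueness of geodesics, $\chi$ extends to a univalent function in the disc
of radius $r$ about $s$, so $|g|\leq3/r^2$. The Pr\"ufer angle, defined by
$\tan\theta=w/w'$, satisfies $\theta'=1+g\sin^2\theta$. So the number of zeros
on the interval differs from its length divided by $\pi$ by at most
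$1+\pi^{-1}\int|g|\,ds$. Finally,
$$\int_{r>3}\frac{3\,ds}{r^2}\leq\int_3^\infty\frac6{R^3}\cdot2dR\;dR=4d,$$
and $6d+(d+1)+4d/\pi<10d$.
\vspace{.1in}

{\em Proof of Theorem 1$'$.} Now $f$ is defined on the universal cover
$\tilde X$ of $X=\bC\setminus\Sigma$. As $y'/y$ is single-valued, the
monodromy of $f$ fixes $\infty$. In place of Theorem A we use the theorem of
Ghosh and Gupta \cite[Theorem 1.1]{GG}. Under our assumption on the $n_a$, it
says that the projective structure defined by $f$ is obtained by grafting a
hyperbolic surface $Y$ along a measured geodesic lamination which includes
$\partial Y$. The surface $Y$ has genus zero and one end for each
$a\in\Sigma$. This end is a crown with $n_a-2$ sides if $n_a\geq3$, and a cusp
or a closed boundary geodesic if $n_a=2$.

In $\tilde X$, the complementary regions of the lamination give polygons as in
(i), possibly with infinitely many sides. The leaves which carry atoms, finite
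or infinite, give lunes as in (ii). The lamination is nowhere dense, so every
point $z$ outside the lunes is a limit of points of polygons. The maximal disc
associated with a point depends continuously on this point \cite{Baba,KP}, so
$z\in D_P$ for some polygon $P$.

By the Gauss--Bonnet formula the area of $Y$ is $\pi d$, so the lamination can
be completed to an ideal triangulation with $d$ triangles. Hence there are at
most $d$ polygons modulo deck transformations. Each $D_P$ contains at most one
pole of $f$, so all but at most $d$ zeros in $X$ come from lunes.

A lune over a closed leaf contains no poles. Indeed, the monodromy along this
leaf is loxodromic with the fixed points $M(0)$ and $M(\infty)$, so one of
these omitted values is $\infty$. Any other lune has trivial stabilizer, so it
projects univalently to $X$, and Lemma 1 applies. The corresponding leaves are
isolated, and are sides of our triangles. Of them,
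$\sum(n_a-2)\leq d+2$ are sides of crowns, and each of the others accounts for
two sides of triangles. So their number is at most $(3d+d+2)/2=2d+1$.
This completes the proof.
\vspace{.2in}

For Theorem 2 we need the local description of $\U(Q)$; compare \cite{BR}.
\vspace{.1in}

\noindent
{\bf Lemma 2.} {\em A function $u$ with $u(0)=0$ belongs to $\U(Q)$ if and
only if it is continuous and, near each point of $\C\setminus Z$, it is a
convex function of $\Ree\zeta$ with slopes $\pm1$, where
$\zeta=\int\sqrt Q\,dz$.}
\vspace{.1in}

{\em Proof.} The distributional gradient of a subharmonic function is locally
integrable, and by (\ref{eik}) it is locally bounded. So $u$ is locally
Lipschitz. In the coordinate $\zeta$, equation (\ref{eik}) reads
$\nabla u=(\pm1,0)$. Thus $u$ depends only on $\Ree\zeta$, and subharmonicity
means convexity. The converse holds because a finite set is removable for
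continuous subharmonic functions.
\vspace{.1in}

{\em Proof of Theorem 2(a).} The functions
$$v_n=\frac1{2k_n}\log\left(|y_n|^2+|y_n'/k_n|^2\right)$$
are subharmonic, and $v_n(0)\to0$. The first order system for
$(y_n,y_n'/k_n)$ gives $|\nabla v_n|\leq\max\{1,|Q_n|\}$. So a subsequence
converges locally uniformly to a subharmonic function $u$ with $u(0)=0$.

In a small disc free of turning points, the Liouville--Green approximation
\cite[Ch. 6]{Olver} gives
$$y_n=Q_n^{-1/4}\left(a_ne^{k_n\zeta_n}(1+o(1))+
b_ne^{-k_n\zeta_n}(1+o(1))\right),$$
where $\zeta_n=\int\sqrt{Q_n}\,dz\to\zeta$, together with the corresponding
formula for $y_n'$. We may assume that $k_n^{-1}\log|a_n|\to\alpha$ and
$k_n^{-1}\log|b_n|\to\beta$ in $[-\infty,\infty)$. Then
$u=\max\{\alpha+\Ree\zeta,\beta-\Ree\zeta\}$ in the disc, and
$k_n^{-1}\log|y_n|\to u$ wherever these two terms differ. So $u\in\U(Q)$, and
a diagonal subsequence of $k_n^{-1}\log|y_n|$ tends to $u$ almost everywhere.
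These subharmonic functions do not exceed $v_n$, so they converge in
$L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Hor}.

Suppose that the $y_n$ are subdominant in $S_j$. On the rays close to the
bisector we have $\Ree(e^{2i\theta}Q_n(re^{i\theta}))\geq1$ for $r\geq r_0$.
So $F(r)=|y_n(re^{i\theta})|^2$ satisfies $F''\geq k_n^2F$. As $F\to0$, the
maximum principle gives $F(r)\leq F(r_0)e^{-k_n(r-r_0)}$. Hence
$u(re^{i\theta})\leq{\rm const}-r/2$, which proves (a).
\vspace{.1in}

{\em Proof of Theorem 2(b).} A solution of (\ref{1}) can be written as
$(f')^{-1/2}$. We construct a local homeomorphism $g_k:\C\to\bC$ whose
derivative has size about $e^{-2ku}$, and then make it meromorphic by a
quasiconformal change of the variable. Quasiconformal surgery was applied to
other problems on (\ref{1}) by Bergweiler and Eremenko \cite{BE}. The word
``uniformly'' will refer to all large $k$.
\vspace{.1in}

{\em Step 1. Walls and faces.} Let $G$ be the union of $Z$, the Stokes lines
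and $E(u)$. We call the components of $G$ {\em walls}, and the components of
$\C\setminus G$ {\em faces}. A wall $L$ is a tree with finitely many edges,
whose vertices are turning points and whose free ends go to infinity; it may
be a single trajectory. On $L$ the function $u$ has a constant value $u_L$.
Each component of $\C\setminus L$ contains exactly one face adjacent to $L$,
so these faces are cyclically ordered. By Lemma 2, each face $R$ is mapped
onto a vertical strip or half-plane by a branch $\zeta_R$ of
$\int\sqrt Q\,dz$ with $\Ree\zeta_R=u$. Every strip separates the plane, so
the walls and the strips between them are the vertices and edges of a finite
tree.

A face $R$ adjacent to $L$ is called {\em upper} for $L$ if $u>u_L$ in $R$,
and {\em lower} otherwise. By Lemma 2, {\em two lower faces never share an
edge of $L$}. So at least two upper faces meet at each turning point.

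Fix a wall $L$. To its upper faces we assign distinct points $\omega_R$ of the
unit circle, in the same cyclic order. In a face $R$ adjacent to $L$ we put
$\tau=2k(\zeta_R-u_L)$, and define
$$\begin{array}{lll}
h_R(\tau)=\omega_R+e^{-\tau},\quad&\Delta_R=\{|w-\omega_R|\leq e^{-A}\},\quad&
\mbox{if $R$ is upper},\\[2pt]
h_R(\tau)=e^{-\tau},&\Delta_R=\{|w|\geq e^{A}\}\cup\{\infty\},&
\mbox{if $R$ is lower}.\end{array}$$
Here $A$ is a large constant independent of $k$. The function $h_R$ wraps the
line $|\Ree\tau|=A$ in $R$ around $\partial\Delta_R$, and maps the part of $R$
beyond this line into $\Delta_R$. Let $N_L$ be the closed neighborhood of $L$
bounded by these lines. In Steps 2--4 we join the functions $h_R$ across $N_L$
by a map $w_L$.

In these steps we use the metric $2k|Q|^{1/2}|dz|$ in the plane, and the
spherical metric in the image. Then $N_L$ is a union of Euclidean pieces
$e\times[-A,A]$, one for each edge $e$ of $L$. We cut each piece across, at
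distance $1$ from each finite end of $e$. This divides $N_L$ into {\em stars}
around the turning points, whose shapes do not depend on $k$, and
{\em ribbons}, whose lengths are infinite or tend to infinity with $k$.
\vspace{.1in}

{\em Step 2. Stars.} Let $p\in L$ be a turning point. Take the convex hull of
the points $\omega_R$ of the upper faces at $p$; it may be a segment. Each
lower face at $p$ lies between two upper ones, say $R'$ and $R''$ in the
counterclockwise order. For this face we attach to the convex hull the
half-strip erected perpendicularly on the right side of the directed segment
$[\omega_{R'},\omega_{R''}]$. These half-strips do not overlap. Then we remove
the interiors of the discs $\Delta_R$ of all faces at~$p$.

If $A$ is large, what remains is a closed Jordan region $H_p$. Its boundary
consists of one arc of $\partial\Delta_R$ for each face $R$ at $p$, in the
cyclic order of the faces, and of straight segments between these arcs. We let
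$w_L$ on the star be a fixed piecewise smooth, bi-Lipschitz,
orientation-preserving homeomorphism onto $H_p$, which sends the boundary arc
in $R$ to $\partial\Delta_R$, and the cuts to the straight segments.
\vspace{.1in}

{\em Step 3. Ribbons.} Let the edge $e$ separate the faces $R$ and $R'$.
They are not both lower, so the discs $\Delta_R$ and $\Delta_{R'}$ are
disjoint, and they bound a closed annulus in $\bC$. Write the ribbon as
$I\times[-A,A]$, where $I\subset\R$ is an interval. Fix a smooth
orientation-preserving universal covering $\chi_e$ of the annulus by the strip
$\R\times[-A,A]$, with period $2\pi$, which sends the side facing $R$ to
$\partial\Delta_R$.

On a cut at an end of the ribbon, $w_L$ is already defined, and its image
joins the two boundary circles of the annulus transversally. We lift this map
by $\chi_e$, choosing a lift at a uniformly bounded distance from the cut.
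These lifts are translates of fixed arcs, and the ribbon is long. So there is
a uniformly bi-Lipschitz homeomorphism $\eta$ of the ribbon onto the part of
the strip bounded by the lifts, which agrees with the lifts on the cuts and
is the identity outside uniformly bounded neighborhoods of the cuts. We put
$w_L=\chi_e\circ\eta$. The maps on the two sides of a cut preserve orientation
and agree on it, so $w_L$ is a local homeomorphism there.
\vspace{.1in}

{\em Step 4. Collars.} On the boundary line $\tau=\pm A+i\theta$ of $N_L$ in
$R$ we now have
$$w_L=h_R(\pm A+i\sigma(\theta))$$
with a continuous real function $\sigma$. It is increasing, because both $w_L$
and $h_R$ preserve orientation and send the side of this line which faces $L$
to the outside of $\Delta_R$. It is uniformly bi-Lipschitz. Along the parts of
the ribbons where $\eta$ is the identity, $\sigma(\theta)-\theta$ has period
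$2\pi$, and the rest of the line has uniformly bounded length. So, after
adding a multiple of $2\pi$ to $\sigma$, the difference
$\sigma(\theta)-\theta$ is uniformly bounded. In the collar where
$s=|\Ree\tau|-A\in[0,1]$ we define
$$w_L=h_R\bigl(\Ree\tau+i(1-s)\sigma(\Imm\tau)+is\,\Imm\tau\bigr).$$
Thus $w_L$ is a local homeomorphism with uniformly bounded dilatation on the
union of $N_L$ and its collars, and it equals $h_R$ on the outer boundary
of each collar.
\vspace{.1in}

{\em Step 5. The global map.} As the walls and strips form a tree, there are
complex numbers $B_L$ such that
\begin{equation}\label{B}
B_{L'}=B_L+\omega_Re^{-2ku_L}
\end{equation}
whenever a strip $R$ is upper for $L$ and lower for $L'$. We put
$g_k=B_L+e^{-2ku_L}w_L$ on $N_L$ and its collars, and
\begin{equation}\label{g}
g_k=b_R+e^{-2k\zeta_R}
\end{equation}
on the rest of each face $R$. Here $b_R=B_L+\omega_Re^{-2ku_L}$ if $R$ is
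upper for $L$, and $b_R=B_{L'}$ if $R$ is lower for $L'$. By (\ref{B}) these
definitions agree. So $g_k:\C\to\bC$ is a local homeomorphism with uniformly
bounded dilatation, and (\ref{g}) holds on any given compact subset of $R$
when $k$ is large.

Let us find the singularities of $g_k^{-1}$. Fix $k$ and a large number $C$.
Outside a compact set, $\{|u|\leq C\}$ consists of $d+2$ vertical half-strips,
on each of which $g_k$ is a periodic local homeomorphism. So the arcs of
$\rho$-diameter at least $1$ in these half-strips have images with spherical
diameters bounded from below. Since $u$ is $1$-Lipschitz for $\rho$, it follows
that $|u|\to\infty$ along every asymptotic curve of $g_k$. Such a curve
therefore ends in one of the $d+2$ half-plane faces. By (\ref{g}), each of
these faces gives exactly one singularity, and it is logarithmic. It lies over
$\infty$ if and only if $u\to-\infty$ in this face.
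\vspace{.1in}

{\em Step 6. Straightening.} By the measurable Riemann mapping theorem,
$g_k=f_k\circ\phi_k$, where $\phi_k$ is a quasiconformal homeomorphism of $\C$
fixing $0$ and $1$, and $f_k$ is meromorphic without critical points. The
maps $\phi_k$ are uniformly quasiconformal, and their Beltrami coefficients
tend to zero almost everywhere. So $\phi_k$ tends to the identity locally
uniformly \cite{LV}.

Nevanlinna's theorem \cite{Nev} says the following. If a meromorphic function
in $\C$ has no critical points, and its inverse has exactly $d+2$
singularities, all logarithmic, then its Schwarzian derivative is a polynomial
of degree $d$, and the singularities correspond to the limits of the function
in the $d+2$ sectors. Thus
$$Q_k=-\frac{\Sch f_k}{2k^2}$$
is a polynomial of degree $d$, and $y_k=(f_k')^{-1/2}$ is an entire solution of
$y''=k^2Q_ky$. On compact subsets of a face we have $f_k=b_R+e^{-2k\xi_k}$,
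where $\xi_k=\zeta_R\circ\phi_k^{-1}$ is holomorphic and $\xi_k-\zeta_R\to0$.
Hence on these sets
$$Q_k=\xi_k'^2-\frac{\Sch\xi_k}{2k^2}\to Q,\qquad
\frac1k\log|y_k|=\Ree\xi_k-\frac1{2k}\log|2k\xi_k'|\to u.$$
As the degree is fixed, the coefficients of $Q_k$ tend to those of $Q$. A change
$z\mapsto c_kz$ with $c_k\to1$ makes the leading terms equal.

Now we normalize $y_k$. By (a), every sequence of the functions
$k^{-1}\log|y_k|$ has a subsequence converging to an element of $\U(Q)$. This
limit differs from $u$ by a constant and vanishes at $0$, so it equals $u$.

The solution $y_k$ is subdominant in exactly those sectors where
$f_k\to\infty$. By Step 5, there are as many of them as there are sectors
where $u$ is subdominant. By (a), when $k$ is large, $u$ is subdominant in each
of them. So the two sets of sectors coincide.
\vspace{.1in}

{\em Completion of the proof of Theorem 2.} Suppose that $Q$ is real and
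$u(\overline z)=u(z)$. It is enough to make $g_k$ commute with conjugation:
then so do $\phi_k$ and $f_k$, the polynomial $Q_k$ is real, and $y_k$ is real
up to a constant factor. We denote mirror images by an asterisk. For walls,
edges, turning points and faces different from their mirror images, we make
the choices for one of the pair and reflect.

Let $L=L^*$. Conjugation reverses the cyclic order of the upper faces, so we
can take equally spaced points with $\omega_{R^*}=\overline{\omega_R}$. For a
real turning point $p$, the region $H_p$ is then symmetric, and we choose a
symmetric map of the star. An edge $e=e^*$ either lies on $\R$ or crosses it.
In the first case conjugation interchanges the two sides of the ribbon, and
also the two boundary circles of the annulus. In the second case it preserves
each side and each circle. In both cases $\chi_e$, the lifts and $\eta$ can be
chosen symmetric.

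Now $w_L$ maps the interval $N_L\cap\R$ locally injectively to the circle
$\R\cup\{\infty\}$. Changing the signs of $w_L$ and of its points $\omega_R$ if
necessary, we make this map increasing. For each face $R=R^*$ we choose the
imaginary constant in $\zeta_R$, depending on $k$, so that $e^{-2k\zeta_R}$ is
real and increasing on $R\cap\R$. At the real point of $\partial N_L\cap R$,
the maps $w_L$ and $h_R$ are both increasing, and they either both enter or
both leave $\Delta_R$. So they take the same value there. Thus we can choose
$\sigma$ with $\sigma(\theta)=\theta$ at this point, and the map of the collar
is symmetric. Finally, (\ref{B}) is preserved when $B_L$ is replaced by
$(B_L+\overline{B_{L^*}})/2$. This completes the proof.
\vspace{.1in}

{\em Proof of Corollary 2.} By Theorem 2(a), all limit points have the stated
properties. For the converse, let $O$ run over a countable base of open sets
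in $L^1_{\rm loc}(\C)$, and $N$ over the positive integers. Let $W(O,N)$ be the
set of those $q\in\mathcal P$ for which (\ref{Hez}) has an eigenvalue $k>N$
whose normalized eigenfunction satisfies $k^{-1}\log|y|\in O$.

This set is open. Indeed, $k$ is an eigenvalue exactly when
$-k^{-2}d^2/dx^2+q$ has the eigenvalue zero, and the eigenvalues of this
operator are continuous in $(k,q)$ and strictly decreasing in $k$. Moreover,
the subdominant solution depends continuously on $(k,q)$ \cite{Sibuya}.
So the union of the boundaries of all sets $W(O,N)$ is of the first category.

Let $q$ be outside this union, let $u$ be as in the corollary, and let
$u\in O$. By Theorem 2(b), $q$ belongs to the closure of $W(O,N)$, and hence
to $W(O,N)$ itself. As this holds for all $N$ and all $O$ containing $u$, the
function $u$ is a limit point.
\vspace{.2in}

{\em Remark.} We show that the estimates are sharp. The zeros $a_m$ of the
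Airy function satisfy \cite{Olver}
$${\textstyle\frac23}|a_m|^{3/2}=\pi\left(m-{\textstyle\frac14}\right)
+\frac5{72\pi m}+O(m^{-2}),$$
so the order $1/m$ in (\ref{chain}) cannot be improved.

Gluing $d+2$ half-planes along a trivalent tree, we obtain a polynomial $Q$
whose $2d+1$ Stokes lines form a single wall $L$. For
$u=\rho(\cdot,L)-\rho(0,L)$, all these lines belong to $E(u)$. Take $y_k$ from
Theorem 2(b). By (\ref{chain}), the part of a chain of depth at least
$\varepsilon k$ follows one trajectory of $Q_k\,dz^2$ and stays away from the
turning points. So in the limit each chain charges at most one Stokes line,
and $2d+1$ chains are needed.

If $W$ is a monic polynomial of odd degree $r$ with $r$ distinct real zeros,
then $\exp(-k\int W)$ is the ground state for $V=k^2W^2-kW'$, with
$\lambda_0=0$. The left-hand side of (\ref{BS}) with $n=0$ tends to $(r+1)/4$
as $k\to\infty$. So the linear dependence on $d$ in Corollary 1 is necessary.

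On compact surfaces, Thurston's decomposition was compared with the
Schwarzian derivative by Dumas \cite{Dumas1}, in an integral norm and with a
constant depending on the surface. He also used the Kraus--Nehari inequality
in the flat coordinate of a quadratic differential \cite{Dumas2}, as we did
in the proof of Corollary 1. In Theorem 1 this inequality is applied to the
lunes instead. Their number depends only on $d$ and their geometry is exact,
and this is the reason why the constants are absolute.

\end{document}
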